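# The converse of Lawvere's fixed-point theorem for topological spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawvere's diagonal argument shows that if there is a surjection $X\to V^X$, then every self-map of $V$ has a fixed point. We prove the converse, in ZFC, for every compactly generated weak Hausdorff space $V$. In particular, some compactly generated Hausdorff space $X$ maps continuously onto $[0,1]^X$. This solves the converse Lawvere problem of Yuan and Garrabrant. For compact Hausdorff $V$ we also prove the converse in the ordinary category of topological spaces. We show that Garrabrant's stronger "ubiquitous" problem has no compactly generated solution.

## 1. Introduction

Call a continuous map $e\colon X\times X\to V$ *universal* if every continuous $f\colon X\to V$ equals $e(x,-)$ for some $x\in X$. This is Lawvere's weak point-surjectivity [L]. It forces $V$ to have the fixed-point property. Indeed, given a continuous $g\colon V\to V$, choose $x$ representing $y\mapsto g(e(y,y))$. Then $g$ fixes $e(x,x)$.

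Abramsky and Zvesper [AZ] identified assumption-completeness of belief models with weak point-surjectivity, and reduced the Brandenburger–Keisler impossibility theorem [BK] to Lawvere's argument. They observed that positive logics escape the paradox because monotone operators have fixed points. Following [BK], they asked for a general account of when complete models exist.

The basic question is whether the diagonal argument is the only obstruction. If every self-map of $V$ has a fixed point, is there a universal map into $V$?

For $V=[0,1]$, in a convenient category of spaces, this is the *converse Lawvere problem*. Yuan [Y] raised it when asking whether Brouwer's theorem is an instance of Lawvere's. Garrabrant [G1] posed it as a problem in decision theory: is there a space of agents in which every continuous policy for responding to agents is the policy of some agent?

### Previous results

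- Scott's reflexive domains [Sc] give universal maps into continuous lattices. These are not Hausdorff unless trivial.
- Soto-Andrade and Varela [SV] conjectured that every structure with the fixed-point property is a retract of a reflexive domain. They proved this for chain-complete posets.
- Bauer and Hanson [BH] derived Brouwer's theorem from Lawvere's inside a specially constructed intuitionistic topos.
- McCallum [M] studied a variant in which the two copies of $X$ carry different topologies.

I know of no earlier universal map into a Hausdorff space with more than one point.

Section 3 of the preprint [M] asserts that there is no continuous surjection $A\to[0,1]^A$ when the exponential topology exists. If this is read in compactly generated spaces, Theorem A contradicts it. The argument given there needs a continuous self-map of $[0,1]$ with no fixed point in a model of $\mathsf{RCA}_0$. No such map exists, because $\mathsf{RCA}_0$ proves the intermediate value theorem [Si, Theorem II.6.6].

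### New results

Let $\mathcal K$ be the cartesian closed category of compactly generated weak Hausdorff spaces, and let $I=[0,1]$.

**Theorem A.** *A space $V\in\mathcal K$ has the fixed-point property if and only if there are $X\in\mathcal K$ and a continuous surjection $X\to V^X$. If $V$ is Hausdorff, $X$ can be chosen Hausdorff.*

Taking $V$ to be the Hilbert cube gives a single $X$ that works for all its retracts, including every closed Euclidean ball. Taking $V=I$ gives a type space with graded beliefs $e(x,y)$ in which every continuous predicate is assumed by some type. These predicates include the self-referential one $e(x,x)$, and they are closed under all continuous connectives, including negation.

Theorem A uses the compactly generated product. The next result uses the ordinary one.

**Theorem B.** *A compact Hausdorff space $V$ has the fixed-point property if and only if there are a Hausdorff space $X$ and a universal map $X\times X\to V$ that is continuous for the product topology.*

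Garrabrant [G2] calls $\varphi\colon X\to I^X$ *ubiquitous* if every continuous $\psi\colon X\to I^X$ agrees with $\varphi$ at some point. He asked for such a map in order to obtain a "FairBot", an agent that treats every opponent exactly as the opponent treats it. In $\mathcal K$ the FairBot exists, but ubiquitous maps do not.

**Theorem C.**

1. *In Theorem A, the universal map $e$ can be chosen so that some $z\in X$ satisfies $e(z,y)=e(y,z)$ for all $y\in X$.*
2. *No $X\in\mathcal K$ admits a continuous ubiquitous map $X\to I^X$, or a continuous surjection $X\to I^{X\times X}$.*
3. *No metrizable or compact Hausdorff $X$ admits a continuous surjection $X\to I^X$.*

The constructions use the axiom of choice and the fixed-point property of $V$. They show that Brouwer's theorem is an instance of Lawvere's, but they do not give an independent proof of it.

### Conventions

In Sections 2–5, products and function spaces are compactly generated. We use the following standard facts [St].

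- Sums and quotients of compactly generated spaces are compactly generated. A product of two quotient maps between such spaces is a quotient map.
- A compactly generated space is weak Hausdorff exactly when its diagonal is closed. It is then $T_1$, and limits of sequences in it are unique.

Write $\overline{\mathbb N}=\{1,2,\dots,\omega\}$ for the convergent sequence. By cartesian closure, $f_n\to f_\omega$ in $V^W$ exactly when $(n,w)\mapsto f_n(w)$ is continuous on $\overline{\mathbb N}\times W$.

## 2. Codes and ends

Fix $V\in\mathcal K$ with the fixed-point property. In particular, $V\neq\emptyset$. Put $M=V^V$ and fix an infinite cardinal $\mu\ge|M|$.

The space $X$ will consist of a dense part $D$, arranged along a tree, together with limit points attached to some branches. A map on $X$ is determined by a *code* for its restriction to $D$. To represent the map, we attach a limit of points that carry longer and longer pieces of its code.

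The difficulty is that the map can inspect these pieces and misbehave on its own code. We resolve this by a dichotomy. Either the map can be made discontinuous by attaching harmless limit points, or its behaviour on its own code converges to a single self-map of $V$. In the second case, a fixed point of that self-map supplies the representing point.

The tower below is in the spirit of [Sc]. Enumerating maps and destroying unwanted ones along fresh branches is a classical set-theoretic method, familiar from Shelah's black boxes.

### The tower

Put $\theta_0=\mu$. For $n\ge1$ define the following recursively.

- $A_n=\prod_{1\le k<n}\prod_{i\in\Lambda_k}F_k$, a product in $\mathcal K$ of discrete spaces. Thus $A_1$ is a point.
- $F_n$ is the set of continuous maps $A_n\to M$, with the **discrete** topology.
- $\theta_n$ is a regular cardinal greater than both $|F_n|$ and $2^{\theta_{n-1}}$.
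- $T_n=\theta_1\times\dots\times\theta_n$ is the set of *nodes* of level $n$.
- $\Lambda_n=T_n\times(\theta_n\cup\{\infty\})$, where $\infty$ is a new symbol.

Let $\Lambda=\bigsqcup_n\Lambda_n$. A *branch* is an element $\nu\in\prod_{n\ge1}\theta_n$, and $\nu|n$ denotes its initial segment of length $n$. Let $\kappa$ be the number of branches. Then $\kappa>2^\mu\geq\mu^{\aleph_0}$.

A *code* is a function $c$ on $\Lambda$ with $c(i)\in F_n$ for $i\in\Lambda_n$. The number of codes is at most
$$\prod_n2^{\theta_n}\le\prod_n\theta_{n+1}\le\kappa .$$

Write $a_{<n}\in A_n$ for the restriction of a code $a$ to the levels below $n$. For $(t,s)\in\Lambda_n$ put
$$c[t,s,a]=c(t,s)(a_{<n})\in M .$$
This also makes sense when $c\in A_m$ with $m>n$, and when $a\in A_m$ with $m\ge n$.

A function $g\in F_n$ is *popular* for $c$ at $t\in T_n$ if $c(t,s)=g$ for $\theta_n$ many $s<\theta_n$. Since $\theta_n$ is regular and exceeds $|F_n|$, the value $c(t,s)$ is popular for all but fewer than $\theta_n$ indices $s$.

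Call $c$ *honest* if $c(t,\infty)$ is popular for $c$ at $t$, for every node $t$.

### Ends

An *end* is a tuple $\varepsilon=(\nu,a,S,W)$ in which

- $\nu$ is a branch and $a$ is a code, not necessarily honest;
- $S=(S_n)_{n\geq 1}$, where $S_n\subseteq\theta_n$ and $|\theta_n\setminus S_n|<\theta_n$;
- $W$ is either $V$ or a one-point subspace of $V$.

A code $c$ *converges at* $\varepsilon$ if, for every $(s_n)\in\prod_n(S_n\cup\{\infty\})$, the sequence
$$c[\nu|n,s_n,a]\big|_W$$
converges in $V^W$. Interleaving two choices of $(s_n)$ shows that the limit does not depend on the choice.

If $c$ is honest, it suffices to test sequences in $\prod_nS_n$, because every popular value at $\nu|n$ is attained at some index in $S_n$.

The end $\varepsilon$ is *self-consistent* if, for every $(s_n)\in\prod_nS_n$, the sequence $a[\nu|n,s_n,a]|_W$ converges to the inclusion $W\to V$. The index $\infty$ is not tested here.

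A family of ends is *coherent* if their branches are distinct, each is self-consistent, and the code of each converges at every other member. It is *complete* if every honest code that converges at all its members is the code of a member.

## 3. From a complete coherent family to a universal map

**Proposition 1.** *A complete coherent family yields $X\in\mathcal K$ and a universal map $e\colon X\times X\to V$. If $V$ is Hausdorff, so is $X$.*

*Proof.* Write the members of the family as $\varepsilon_\alpha=(\nu^\alpha,a^\alpha,S^\alpha,W_\alpha)$.

**The space.** For each $n\geq 1$, $t\in T_n$ and $s<\theta_n$, take a copy of $A_n\times V$, called a *sheet*. Write its points as $(t,s,a,v)$. Such a point has *level* $n$, *address* $t$, *label* $a$ and *value* $v$. There are no sheets with $s=\infty$.

Let $D$ be the disjoint union of the sheets. As a set, let
$$X=D\sqcup\{(\alpha,w):w\in W_\alpha\}.$$
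The point $(\alpha,w)$ has level $\omega$, address $\nu^\alpha$, label $a^\alpha$ and value $w$.

For each $\alpha$ and each $(s_n)\in\prod_nS^\alpha_n$, define a *chart* $\overline{\mathbb N}\times W_\alpha\to X$ by
$$(n,w)\mapsto(\nu^\alpha|n,\ s_n,\ a^\alpha_{<n},\ w),\qquad(\omega,w)\mapsto(\alpha,w).$$
Give $X$ the final topology for the sheets and charts. Then $X$ is compactly generated, and every point outside $D$ is the limit of a sequence in $D$.

The following maps on $X$ are continuous, since they are continuous on each sheet and chart:

- the value map to $V$;
- the address map to the set of nodes and branches, where distinct elements are at distance $2^{-k}$ if their longest common initial segment has length $k$;
- for each sheet $H$, the map $X\to H\sqcup\{*\}$ that is the identity on $H$ and collapses its complement.

These maps separate points. Hence $X$ is weak Hausdorff, and it is Hausdorff if $V$ is.

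**The map.** For $\alpha\ne\beta$, let $L_{\alpha\beta}\in V^{W_\beta}$ be the limit of the code $a^\alpha$ at $\varepsilon_\beta$. Let $L_{\alpha\alpha}$ be the inclusion $W_\alpha\to V$.

Let $x$ have level $m$, address $t$ and label $a$. Let $y$ have level $n$, address $t'$, label $a'$ and value $w$, and sheet index $s'$ if $n<\omega$. Define
$$
e(x,y)=
\begin{cases}
a[t',s',a'](w)&\text{if }n<m,\\
w&\text{if }m\le n,\ m<\omega,\ t|(m-1)=t'|(m-1),\\
a[t'|(m-1),\infty,a'](w)&\text{if }m\le n,\ m<\omega,\ t|(m-1)\ne t'|(m-1),\\
L_{\alpha\beta}(w)&\text{if }x=(\alpha,v),\ y=(\beta,w).
\end{cases}\tag{1}
$$
The third case occurs only when $m\ge2$, so every expression is defined.

**Continuity.** Products of quotient maps are quotient maps. It therefore suffices to check continuity on four kinds of product.

*Sheet × sheet.* A single case of (1) applies throughout. It uses at most one coordinate of $a$. That coordinate is locally constant, and each of its values is a continuous map into $M$. So $e$ is continuous.

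*Sheet × chart.* Here $m$ is fixed. On the clopen part $n\ge m$ of the chart, the formula does not depend on $n$ and is continuous as before. Each of the finitely many remaining slices lies in a sheet.

*Chart × sheet.* Here $n$ is fixed. On the clopen part $m>n$, the formula is $a^\alpha[t',s',a'](w)$, which does not depend on $m$. Again each of the finitely many remaining slices lies in a sheet.

*Chart × chart.* Suppose the charts belong to $\alpha$ and $\beta$, and the second uses the sequence $(s'_n)$. The formula does not involve the value of $x$. As a function of $w\in W_\beta$, it equals

- $p_n=a^\alpha[\nu^\beta|n,s'_n,a^\beta]|_{W_\beta}$ when $n<m$;
- a map $q_m\in V^{W_\beta}$, independent of $n$, when $m\le n$ and $m<\omega$;
- $L_{\alpha\beta}$ when $m=n=\omega$.

If $\alpha=\beta$, then $p_n\to L_{\alpha\alpha}$ by self-consistency, and every $q_m$ equals $L_{\alpha\alpha}$.

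If $\alpha\neq\beta$, the branches differ, so for all large $m$,
$$q_m=a^\alpha[\nu^\beta|(m-1),\infty,a^\beta]\big|_{W_\beta}.$$
Since $a^\alpha$ converges at $\varepsilon_\beta$, both $p_n$ and $q_m$ tend to $L_{\alpha\beta}$.

In either case the resulting map $\overline{\mathbb N}\times\overline{\mathbb N}\to V^{W_\beta}$ is continuous at $(\omega,\omega)$. It is locally constant at every other point. This proves that $e$ is continuous.

**Universality.** Let $f\colon X\to V$ be continuous. Its restriction to the sheet $(t,s)$ of level $n$ transposes to an element $c(t,s)\in F_n$. Choose $c(t,\infty)$ to be a popular value at $t$. This defines an honest code $c$.

Since $f$ is continuous on every chart, $c$ converges at every $\varepsilon_\beta$. By completeness, $c=a^\alpha$ for some $\alpha$. Take any $v\in W_\alpha$. By the first case of (1), $e((\alpha,v),-)$ agrees with $f$ on $D$. By uniqueness of sequential limits in $V$, the two maps agree on $X$. ∎

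## 4. Construction of a complete coherent family

At each level $n$, let $\iota\in F_n$ denote the constant function with value $\mathrm{id}_V$. For a code $a$ and a set $K\subseteq\Lambda$, let $a^K$ be the code that equals $a$ on $K$ and $\iota$ elsewhere.

**Lemma 2.** *Given a code $a$ and countably many functions $g_j\in F_{n_j}$, there is $J\subseteq\Lambda$ with $|J|\le\mu$ such that*
$$g_j\big((a^K)_{<n_j}\big)=g_j(a_{<n_j})\qquad\text{for all }j\text{ and all }K\supseteq J.$$

*Proof.* The map $K\mapsto g_j((a^K)_{<n_j})$ is continuous from the compact cube $2^\Lambda$ to the $T_1$ space $M$. Let $h\in M$ differ from its value at $K=\Lambda$. The preimage of $M\setminus\{h\}$ is a neighbourhood of $\Lambda$, so it contains all supersets of some finite set $J_{j,h}$. Let $J$ be the union of all these finite sets. ∎

**Proposition 3.** *A complete coherent family exists.*

*Proof.* List the honest codes as $(c_\alpha)_{\alpha<\kappa}$, allowing repetitions. In $\kappa$ stages we build a coherent family $\mathcal E$ and a set $R$ of *reserved* branches, which includes the branches of all members of $\mathcal E$.

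Both start empty, and we take unions at limit stages. Each stage reserves at most $\mu^{\aleph_0}$ branches. Since $\kappa>\mu^{\aleph_0}$, an unreserved branch exists at every stage.

At a given stage, call an end *available* if its branch is unreserved, it is self-consistent, and its code converges at every current member of $\mathcal E$. We maintain the following invariant.

> $(*)$ The code of every member of $\mathcal E$ converges at every available end.

By $(*)$, adding an available end preserves coherence. The collection of available ends only shrinks as $\mathcal E$ and $R$ grow. So it suffices to verify $(*)$ for each new member at the moment it is added.

At stage $\alpha$, put $c=c_\alpha$.

**Case 1: $c$ fails to converge at some member of $\mathcal E$.** Do nothing.

**Case 2: $c$ converges at all members of $\mathcal E$, but not at some available end $(\nu,a,S,W)$.**

We modify this end so that it can be added while still witnessing the failure.

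Since $c$ is honest, there is $(s_n)\in\prod_nS_n$ such that $c[\nu|n,s_n,a]|_W$ does not converge. Apply Lemma 2 to the code $a$ and all the functions $c(\nu|n,s_n)$ and $a(\nu|n,s_n)$. Enlarge the resulting set $J$ to contain every pair $(\nu|n,s_n)$.

Let $P$ be the set of nonempty initial segments of nodes that occur in $J$. Let $[P]$ be the set of branches $\eta$ with $\eta|n\in P$ for all $n\geq1$. Then $\nu\in[P]$ and $|[P]|\le\mu^{\aleph_0}$. Put
$$K=J\cup\{(t,s)\in\Lambda: t\in P,\ t\text{ is not an initial segment of }\nu\},$$
$$b=a^K,\qquad S'_n=\{s_n\}\cup\{s<\theta_n:(\nu|n,s)\notin J\}.$$
Since $|J|\le\mu<\theta_n$, the tuple $\varepsilon=(\nu,b,S',W)$ is an end. It has four properties.

(a) *The code $c$ does not converge at $\varepsilon$.* By the choice of $J$, we have $c[\nu|n,s_n,b]=c[\nu|n,s_n,a]$ for all $n$.

(b) *The end $\varepsilon$ is self-consistent.* If $s\in S'_n\setminus\{s_n\}$, then $b[\nu|n,s,b]=\mathrm{id}_V$. For the remaining index,
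$$b[\nu|n,s_n,b]=a[\nu|n,s_n,b]=a[\nu|n,s_n,a].$$
On $W$ this tends to the inclusion, because the original end is self-consistent. Every sequence to be tested is thus a termwise mixture of two sequences that tend to the inclusion.

(c) *The code $b$ converges at every end whose branch $\eta$ lies outside $[P]$.* For all large $n$ we have $\eta|n\notin P$, and hence $b(\eta|n,s)=\iota$ for all $s$.

(d) *The code $b$ converges at every member of $\mathcal E$.* The branch $\eta$ of such a member differs from $\nu$. If $\eta\notin[P]$, use (c). If $\eta\in[P]$, then $b(\eta|n,s)=a(\eta|n,s)$ for all large $n$ and all $s$, and $a$ converges at that member.

By (b) and (d), $\varepsilon$ is available. Add it to $\mathcal E$ and reserve all of $[P]$. By (c), the invariant is preserved.

**Case 3: $c$ converges at all members of $\mathcal E$ and at all available ends.**

Choose an unreserved branch $\nu$, and put
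$$S_n=\{s<\theta_n: c(\nu|n,s)\text{ is popular for }c\text{ at }\nu|n\}.$$
As noted in Section 2, $|\theta_n\setminus S_n|<\theta_n$.

*Claim. For every $(s_n)\in\prod_nS_n$, the sequence $c[\nu|n,s_n,c]$ converges in $M$.*

Put $g_n=c(\nu|n,s_n)$. Apply Lemma 2 to the code $c$ and the functions $g_n$, obtaining $J$. Put
$$K=J\cup\{(t,s)\in\Lambda:t\text{ is not an initial segment of }\nu\},$$
$$b=c^K,\qquad S'_n=\{s<\theta_n:(\nu|n,s)\notin J\}.$$

The end $(\nu,b,S',V)$ is self-consistent, because $b(\nu|n,s)=\iota$ for all $s\in S'_n$. Along any branch other than $\nu$, the code $b$ eventually agrees with $c$. Hence $b$ converges at every member of $\mathcal E$. So this end is available, and $c$ converges at it.

Since $g_n$ is popular, there is $s'_n\in S'_n$ with $c(\nu|n,s'_n)=g_n$. Then
$$c[\nu|n,s_n,c]=g_n(c_{<n})=g_n(b_{<n})=c[\nu|n,s'_n,b].$$
The right side converges in $V^V$, which proves the claim.

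By interleaving, the limit $G\in M$ does not depend on $(s_n)$. **Choose a fixed point $v$ of $G$.** Then
$$c[\nu|n,s_n,c](v)\longrightarrow G(v)=v$$
for every $(s_n)\in\prod_nS_n$. So the end $(\nu,c,S,\{v\})$ is self-consistent, and hence available. Add it to $\mathcal E$ and reserve $\nu$. The hypothesis of Case 3 gives $(*)$ for the new member.

This finishes the recursion, and the final family is coherent. Suppose that $c_\alpha$ converges at all its members. Then stage $\alpha$ was in neither Case 1 nor Case 2. It was therefore in Case 3, and $c_\alpha$ is the code of a member. So the family is complete. ∎

**Proof of Theorem A.** If $V$ has the fixed-point property, Propositions 1 and 3 give a universal map $X\times X\to V$. Its transpose is a continuous surjection $X\to V^X$. The other direction is Lawvere's argument, recalled in Section 1. ∎

## 5. Proof of Theorem C

**Part 1.** Fix a branch $\nu$ and a point $v\in V$. Define a code $a$ by recursion on levels. For $(t,s)\in\Lambda_m$, let $a(t,s)$ send $b\in A_m$ to the constant self-map of $V$ with value
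$$
\begin{cases}
v&\text{if }t|(m-1)=\nu|(m-1),\\
b[\nu|(m-1),\infty,a](v)&\text{otherwise.}
\end{cases}
$$
This uses only lower levels of $a$, and it is locally constant in $b$. The end $\varepsilon=(\nu,a,(\theta_n)_n,\{v\})$ is self-consistent.

Start the recursion of Proposition 3 with $\mathcal E=\{\varepsilon\}$ and $R=\{\nu\}$. We check $(*)$. Let $(\eta,b,S,W)$ be available. Then $\eta\ne\nu$, and $b$ converges at $\varepsilon$, so $b[\nu|(m-1),\infty,a](v)$ converges in $V$. Hence the constant maps $a[\eta|m,s_m,b]$ converge for every choice of $(s_m)$, as required.

Let $z$ be the point of level $\omega$ belonging to $\varepsilon$. Formula (1) gives $e(z,y)=e(y,z)$ for all $y\in D$. By continuity this holds for all $y\in X$.

**Part 2.** We first show that if $e\colon X\times X\to I$ is universal, then $I^X$ has a continuous self-map without fixed points.

Put $\delta(x)=e(x,x)$. Suppose $\delta$ had finite image on every compact set. Then $g\circ\delta$ would be continuous for *every* function $g\colon I\to I$, because $X$ is compactly generated. The diagonal argument would give every such $g$ a fixed point, which is absurd. So $\delta(C)$ is infinite for some compact $C\subseteq X$.

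We now use Klee's closed-ray argument [Kl]. Choose points $x_0,x_1,\ldots\in C$ and continuous functions $u_n\colon I\to I$ with pairwise disjoint supports and $u_n(\delta(x_n))=1$. Define a continuous map $r\colon[0,\infty)\to I^X$ by
$$r(n+t)=\big((1-t)u_n+tu_{n+1}\big)\circ\delta\qquad(0\le t\le1).$$

Let $\rho$ be the restriction map from $I^X$ to the Banach space $B$ of continuous real functions on $C$. Evaluation at the points $x_n$ shows that $\rho r$ is injective, and that $\|\rho r(t)-\rho r(t')\|\ge\frac12$ whenever $|t-t'|\ge2$. So $\rho r$ is a closed embedding.

By Tietze's theorem there is a continuous $p\colon B\to[0,\infty)$ with $p\rho r=\mathrm{id}$. Put $\Phi(f)=r(p\rho(f)+1)$. Then $p\rho(\Phi f)=p\rho(f)+1$, so $\Phi$ has no fixed point.

A ubiquitous map $\varphi$ is surjective, as one sees by testing it against constant maps. So $\Phi$ exists, and $\Phi\circ\varphi$ agrees with $\varphi$ nowhere. This is a contradiction.

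Finally, suppose $X$ maps continuously onto $I^{X\times X}\cong(I^X)^X$. By Lawvere's argument, $I^X$ has the fixed-point property. But restriction to the diagonal gives a continuous surjection $X\to I^X$, so $\Phi$ exists. This is again a contradiction.

**Part 3.** Metrizable spaces and compact Hausdorff spaces are normal. They are also *D-spaces* [BW]: whenever each point $y$ is assigned an open neighbourhood $N(y)$, there is a closed discrete set $Y$ with $\bigcup_{y\in Y}N(y)=X$.

Given a continuous $e\colon X\times X\to I$, apply this to
$$N(y)=\{x:|e(x,y)-e(y,y)|<\tfrac12\}.$$
By Tietze's theorem there is a continuous $f\colon X\to I$ with $|f(y)-e(y,y)|\ge\frac12$ for all $y\in Y$. Every $x$ lies in $N(y)$ for some $y\in Y$, and then $e(x,y)\neq f(y)$. So $e$ is not universal. ∎

## 6. Proof of Theorem B

In this section products carry the ordinary product topology, and the notation of Sections 2–5 is discarded. One direction is Lawvere's argument. For the other, let $V$ be compact Hausdorff with the fixed-point property, and fix an infinite cardinal $\mu\ge|V|$.

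We attach limit points along ultrafilters, which we choose by an adaptation of Kunen's method of independent families [Ku].

### Names

For $n\ge0$ define recursively
$$L_n=\prod_{k<n}\big(C(D_k,V)\times\lambda_k\big),\qquad D_n=L_n\times\operatorname{Fun}(L_n,V)\times V,\qquad\lambda_n=|C(D_n,V)|+\mu^+.$$
Here $C(D_k,V)$ is the set of continuous maps, and $\operatorname{Fun}(L_n,V)$ is the set of all functions. The first two factors of $D_n$ are discrete. Let $D=\bigsqcup_nD_n$.

A *name* is an element of $N=\prod_k(C(D_k,V)\times\lambda_k)$. Its function components together define a continuous map $D\to V$, which it *names*. Put $\kappa=\prod_k\lambda_k=|N|$, so that $\kappa>\mu$. Every continuous map $D\to V$ has $\kappa$ names. List these maps as $(f_\alpha)_{\alpha<\kappa}$, allowing repetitions.

For each name $\xi$, define a continuous map $t_\xi\colon D\to V$ as follows. For $(\sigma,\tau,v)\in D_n$, put
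$$t_\xi(\sigma,\tau,v)=\begin{cases}v&\text{if }\sigma=\xi|n,\\ \tau(\xi|n)&\text{otherwise.}\end{cases}$$

Suppose $\nu$ names $f$. For each $n$ and $\tau$, choose a fixed point $v$ of the map $w\mapsto f(\nu|n,\tau,w)$. Let $B_\nu\subseteq D$ consist of the resulting points $(\nu|n,\tau,v)$. Then
$$t_\nu=f\quad\text{on }B_\nu.\tag{2}$$

Let $B^*_\nu$ be the compact space of ultrafilters on the set $B_\nu$ that contain no set $B_\nu\cap D_n$. Each $g\colon D\to V$ induces a continuous map $U\mapsto g(U):=\lim_Ug$ on $B^*_\nu$.

### Free sets

Call a closed set $C\subseteq B^*_\nu$ *free over* $P\subseteq N$ if $(t_\xi)_{\xi\in P}$ maps $C$ onto the product $V^P$. Freeness passes to subsets of $P$. By compactness, it also passes to intersections of decreasing chains of closed sets. We need three further facts.

**(F1)** *$B_\nu^*$ is free over $N\setminus\{\nu\}$.*

Finitely many distinct names have distinct restrictions at all large levels. So any finitely many prescribed values $t_\xi$, with $\xi\ne\nu$, are attained simultaneously in $B_\nu\cap D_n$ for all large $n$. Compactness gives the assertion.

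**(F2)** *If $C$ is free over $P$, then prescribing the values of $t_\xi$ for $\xi\in P'\subseteq P$ gives a closed subset that is free over $P\setminus P'$.*

This is immediate from the definition.

**(F3)** *If $C$ is free over $P$ and $g\colon D\to V$, then $g$ is constant on a closed subset of $C$ that is free over $P\setminus P'$, for some $P'$ with $|P'|\le\mu$.*

First suppose $C=C_1\cup C_2$ with both sets closed. If $C_1$ is not free over $P$, its image misses a nonempty basic open subset of $V^P$. The image of $C_2$ contains that open set. So one of $C_1,C_2$ is free over a cofinite subset of $P$.

For each pair of distinct points of $V$, cover $V$ by two closed sets, neither of which contains both points. Apply the preceding observation to the preimages under $g$ of these covers, one pair after another, taking intersections at limits. At most $\mu$ names are lost, and $g$ is constant on the final set. This proves (F3).

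### Choosing the ultrafilters

We find distinct names $\nu_\alpha$ for the maps $f_\alpha$, and ultrafilters $U_\alpha\in B^*_{\nu_\alpha}$, such that
$$t_{\nu_\beta}(U_\alpha)=f_\alpha(U_\beta)\qquad\text{for all }\alpha,\beta<\kappa.\tag{3}$$

Before stage $\alpha$ we have names $\nu_\beta$ and closed sets $C_\beta\subseteq B^*_{\nu_\beta}$ for $\beta<\alpha$. These sets are all free over a common set $P$, which contains no $\nu_\beta$ and satisfies $|N\setminus P|\le\mu+|\alpha|<\kappa$. Initially $P=N$, and at limits we take intersections. Stage $\alpha$ has five steps.

1. Use (F3) to shrink each $C_\beta$ so that $f_\alpha$ has a constant value $u_\beta$ on it. Remove the lost names from $P$.
2. Choose a name $\nu_\alpha\in P$ for $f_\alpha$. One exists because fewer than $\kappa$ names have been removed.
3. Let $C_\alpha\subseteq B^*_{\nu_\alpha}$ be defined by the equations $t_{\nu_\beta}=u_\beta$ for $\beta<\alpha$. By (F1) and (F2), it is free over $P\setminus\{\nu_\alpha\}$.
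4. Use (F3) repeatedly to shrink $C_\alpha$ so that each $f_\beta$, for $\beta<\alpha$, has a constant value $w_\beta$ on it. It remains free over some $P''\subseteq P\setminus\{\nu_\alpha\}$ with $|P\setminus P''|\le\mu+|\alpha|$.
5. Impose the equation $t_{\nu_\alpha}=w_\beta$ on each $C_\beta$ with $\beta<\alpha$. By (F2), these sets remain free over $P''$. Replace $P$ by $P''$.

The stage removes at most $\mu+|\alpha|$ names, so the recursion continues.

At the end, compactness lets us choose $U_\alpha$ in the intersection of all versions of $C_\alpha$. The five steps give (3) for $\alpha\ne\beta$, and (2) gives it for $\alpha=\beta$.

### The space and the map

Let $X=D\sqcup\{z_\alpha:\alpha<\kappa\}$. Declare $O\subseteq X$ open if $O\cap D$ is open and $O\cap B_{\nu_\alpha}\in U_\alpha$ whenever $z_\alpha\in O$. The sets
$$O_{\alpha,n}=\{z_\alpha\}\cup\bigcup_{k\geq n}\{(\sigma,\tau,v)\in D_k:\sigma=\nu_\alpha|k\}$$
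are open. Together with the open subsets of $D$, they show that $X$ is Hausdorff.

The set $D$ is dense. Every continuous $g\colon D\to V$ extends uniquely to a continuous map on $X$, by $g(z_\alpha)=g(U_\alpha)$. So the extended maps $f_\alpha$ are all the continuous maps $X\to V$.

Give the point $(\sigma,\tau,v)$ the label $\sigma$, and give $z_\beta$ the label $\nu_\beta$. Put $e(z_\alpha,y)=f_\alpha(y)$. For $x=(\sigma,\tau,v)\in D_n$, define $e(x,y)$ as follows.

- If $y\in D_k$ with $k<n$, apply the $C(D_k,V)$-component of $\sigma$ to $y$.
- Otherwise $y$ has a label $\sigma'$ of length at least $n$. Put $e(x,y)=v$ if $\sigma'|n=\sigma$, and $e(x,y)=\tau(\sigma'|n)$ if not.

The map $e$ is continuous on $D\times D$, since $\sigma$, $\tau$ and $\sigma'$ are locally constant there. On $D_n\times O_{\beta,n}$ it equals $t_{\nu_\beta}(x)$. On $O_{\alpha,k+1}\times D_k$ it equals $f_\alpha(y)$. This leaves only the points $(z_\alpha,z_\beta)$.

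On the neighbourhood $O_{\alpha,0}\times O_{\beta,0}$ of such a point,
$$e(x,y)\in\{f_\alpha(y),\ t_{\nu_\beta}(x)\}.$$
Both functions on the right are continuous, and by (3) they agree at $(z_\alpha,z_\beta)$. So $e$ is continuous there too.

Since $e(z_\alpha,-)=f_\alpha$ for every $\alpha$, the map $e$ is universal. ∎
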